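\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\stars}{\textnormal{\texttt{stars}}}
\newcommand{\ld}{\textsc{$(\alpha,\beta)$-Linear Degree Domination}}
\newcommand{\bdd}{\textsc{Bounded Degree Deletion}}
\newcommand{\opt}{\mathrm{opt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}

\title{A Short Hardness Proof for Domination Problems\\ on Restricted Modular Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \ld{} problem contains \bdd, $k$-\textsc{Domination} and $\alpha$-\textsc{Domination} as special cases. Lafond and Luo proved that it is W[1]-hard in the number of modules of a modular partition, provided that the modules can have arbitrary solution tables. We give a short proof of this theorem, in all three of its cases and for the same graph classes.

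The reduction starts directly from \textsc{Clique}. Each of $k^2$ modules tests whether a sum of two numbers belongs to a list, and saves one vertex when it does. The optimum of the resulting instance has an exact formula, and both directions of the reduction follow from one identity.
\end{abstract}

\section{Introduction}

Partitions of a graph into few modules underlie several structural parameters, among them neighborhood diversity~\cite{Lampis} and modular-width~\cite{GLO}. Lafond and Luo~\cite{LL} introduced the \emph{$\G$-modular cardinality}, which counts the modules needed when each of them must induce a graph of a class $\G$. They studied it on \ld, where a vertex $v$ outside the solution needs at least $\alpha|N(v)|+\beta$ neighbors inside it. The choices $\alpha=1$, $\alpha=0$ and $\beta=0$ give \bdd, $k$-\textsc{Domination} and $\alpha$-\textsc{Domination}, respectively.

Hardness was known earlier for \bdd{} in treewidth~\cite{BBNU,GKO}, and for the related \textsc{Majority Target Set Selection} problem in modular-width~\cite{DKT}. The main theorem of~\cite{LL} gives W[1]-hardness in modular cardinality for every $\alpha\in[0,1]$. Its authors deduce hardness in modular-width and clique-width, and Enright, Meeks and Moss~\cite{EMM} have recently carried these consequences over to temporal graphs. The only proof of the theorem that we know is the original one. It encodes vertices by a set of integers with distinct pairwise sums, uses twelve kinds of modules, and proves the converse direction through thirteen claims, the last of which is a charging argument.

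\medskip
\noindent
\textbf{Our contributions.}
We prove the full theorem (Theorem~\ref{thm:main} below) from the W[1]-hardness of \textsc{Clique}~\cite{DF} and no other result. Three changes account for the simplification.
\begin{itemize}
\item The modules that hold numbers index the rows and columns of a square array. A row supplies the low digit of a sum and a column supplies the high digit. No special set of integers and no separate vertex gadget are needed.
\item Every solution table is a straight line, lowered by one at the elements of a list. We can therefore write down the optimum exactly, and an averaging identity replaces the exchange and charging arguments.
\item The row and column modules all have the same size, and also serve as padding. For $\alpha\in\{0,1\}$ no auxiliary module remains, and the quotient graph is $K_{k,k}$ with each edge subdivided once. For $0<\alpha<1$, three more modules suffice in total.
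\end{itemize}

Several ideas come from earlier work. From~\cite{LL} we keep the notion of a solution table, its realization by disjoint stars, the joining of a table to two edgeless modules so that it reads a sum, and the use of a large neighborhood to force vertices into the solution. Our averaging identity rests on the same count as their charging argument. Knop, Kouteck\'y, Masa\v{r}\'ik and Toufar~\cite{KKMT} showed that list constraints on sums of few numbers are W[1]-hard. Lemma~\ref{lem:sums} is a variant of that idea, based on the standard device of packing two choices into the digits of one number.

\section{Preliminary notions}

Graphs are finite and simple. We write $[n]=\{1,\ldots,n\}$, and we identify a graph with its vertex set when this is convenient. The maximum degree of $U$ is $\Delta(U)$. For $X\subsetneq V(U)$, we let $\delta(U-X,X)$ be the smallest number of neighbors in $X$ of a vertex of $U-X$.

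A \emph{module} of a graph is a set of vertices that all have the same neighbors outside the set, and a \emph{factor} is a subgraph induced by a module. Two disjoint factors are \emph{adjacent} if all edges between them are present. The \emph{$\G$-modular cardinality} of a graph is the least number of modules that partition its vertices and each induce a graph of $\G$. We denote by $\I$ the class of edgeless graphs and by \stars{} the class of disjoint unions of stars, so that $\I\subseteq\stars$.

\section{Hardness from arbitrary solution tables}

For $\alpha\in[0,1]$ and $\beta\in\mathbb{Z}$, a set $X$ of vertices \emph{satisfies} a vertex $v$ if $v\in X$ or $|N(v)\cap X|\geq\alpha|N(v)|+\beta$. It is a \emph{solution} if it satisfies every vertex.

\medskip
\noindent
The \ld{} problem\\
\textbf{Input:} a graph $H$ and an integer $q\geq 0$;\\
\textbf{Question:} does $H$ have a solution with at most $q$ vertices?
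\medskip

The next two definitions are those of~\cite{LL}. We list deletion tables in the reverse order, so that both definitions use a sequence of integer costs $c(0)>c(1)>\cdots>c(m)=0$.

\begin{definition}\label{def:del}
Given such costs and integers $1<a_0<\cdots<a_m$, a graph $U$ with at most $(a_m c(0))^{10}$ vertices is a \emph{degree deletion graph} if:
\begin{enumerate}
\item[(D1)] for $0\leq z\leq m$, some set $X$ of size $c(z)$ has $\Delta(U-X)=a_z$;
\item[(D2)] for $0\leq z<m$, every set $X$ of size less than $c(z)$ has $\Delta(U-X)\geq a_{z+1}$.
\end{enumerate}
A class $\G$ \emph{admits arbitrary degree deletion tables} if, for all such sequences, a degree deletion graph in $\G$ can be constructed in time polynomial in $a_m c(0)$.
\end{definition}

\begin{definition}\label{def:ret}
Given such costs, integers $a_0>\cdots>a_m>100$, and positive integers $p$ and $l<100$, a graph $U$ is a \emph{degree retention graph above $(p,l)$} if it has maximum degree $a_0$, at most $(a_0c(0))^{10}$ vertices and $p$ vertices of degree less than $l$, and if:
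\begin{enumerate}
\item[(R1)] for $0\leq z\leq m$, some set $X$ of size $p+c(z)$ has $\delta(U-X,X)=a_z$;
\item[(R2)] for $0\leq z\leq m$, every set $X$ of size less than $p+c(z)$ has $\delta(U-X,X)\leq a_{z+1}$, where $a_{m+1}=l$.
\end{enumerate}
A class $\G$ \emph{admits arbitrary degree retention tables} if, for all such sequences, a degree retention graph in $\G$, above some pair $(p,l)$, can be constructed in time polynomial in $a_0c(0)$.
\end{definition}

Note that $p$ can be read from $U$ as the number of vertices of degree less than $100$. Indeed, there are at least $p$ such vertices, and they all lie in the set of size $p$ that (R1) provides for $z=m$.

\begin{theorem}[{\cite[Theorem~3]{LL}}]\label{thm:main}
\ld{} is W[1]-hard in each of these settings:
\begin{enumerate}
\item $\alpha=0$ with $\beta$ in the input, parameterized by $(\G\cup\I)$-modular cardinality, for every class $\G$ that admits arbitrary degree retention tables;
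\item any fixed $\alpha\in(0,1)$ and any fixed $\beta\in\mathbb{Z}$, parameterized by \stars-modular cardinality;
\item $\alpha=1$ with $\beta$ in the input, parameterized by $(\G\cup\I)$-modular cardinality, for every class $\G$ that admits arbitrary degree deletion tables.
\end{enumerate}
\end{theorem}

In case 2 the reduction may consult the real constant $\alpha$, as does that of~\cite{LL}, which rounds polynomial expressions in $\alpha$. Ours reads only $O(\log n)$ bits of $\alpha$ on a graph with $n$ vertices. These bits are computable in polynomial time when, for instance, $\alpha$ is rational or algebraic. For an arbitrary real $\alpha$ they are taken as given.

\medskip
\noindent
\textbf{From cliques to sums.}
Consider an instance of \textsc{Clique} that asks for $k-1$ pairwise adjacent vertices in a graph $G$. We may assume that $V(G)=\{0,\ldots,n-1\}$ and $2\leq k\leq n+1$. Put $m=n^2$. For $i,j\in[k]$, define a list $A_{ij}\subseteq\{0,\ldots,m-1\}$ by
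\[
A_{ij}=\begin{cases}
\{u+nv : uv\in E(G)\} & \text{if } i,j<k \text{ and } i\neq j,\\
\{v+nv : v\in V(G)\} & \text{if } i=j<k,\\
\{u : u\in V(G)\} & \text{if } i<j=k,\\
\{nv : v\in V(G)\} & \text{if } j<i=k,\\
\{0\} & \text{if } i=j=k.
\end{cases}
\]
In the first line, each edge is taken in both orders. We call non-negative real numbers $s_1,\ldots,s_k,t_1,\ldots,t_k$ \emph{valid} if $s_i+t_j\in A_{ij}$ for all $i,j\in[k]$.

\begin{lemma}\label{lem:sums}
Valid numbers exist if and only if $G$ has a clique of size $k-1$. Moreover, valid numbers are integers smaller than $m$.
\end{lemma}

\begin{proof}
Given a clique $\{v_1,\ldots,v_{k-1}\}$, take $s_i=v_i$ and $t_i=nv_i$ for $i<k$, and $s_k=t_k=0$.

Conversely, consider valid numbers. The list $A_{kk}$ forces $s_k=t_k=0$. For $i<k$, the lists $A_{ik}$ and $A_{ki}$ then give $s_i=u_i$ and $t_i=nv_i$ for some $u_i,v_i\in V(G)$. Since a number $u+nv$ determines its digits $u$ and $v$, the list $A_{ii}$ gives $u_i=v_i$, and the list $A_{ij}$ gives $v_iv_j\in E(G)$ for distinct $i,j<k$.
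\end{proof}

\noindent
\textbf{From sums to domination.}
We turn each list into a sequence of costs by putting
\[
c_{ij}(z)=2(m-z)-\mathbf{1}[z\in A_{ij}]\qquad(0\leq z\leq m),
\]
where $\mathbf{1}[\cdot]$ is $1$ if the condition holds and $0$ otherwise. These costs decrease strictly and $c_{ij}(m)=0$, as Definitions~\ref{def:del} and~\ref{def:ret} require.

The graph $H$ is shown in Figure~\ref{fig:H}. It has edgeless factors $S_1,\ldots,S_k,T_1,\ldots,T_k$, all of the same size $L\geq 2km$, and we call their union $Z$. For all $i,j\in[k]$, it has a factor $U_{ij}$ adjacent to $S_i$ and $T_j$. In case 2 only, it has three more edgeless factors $B$, $D$ and $K$. The factor $B$ is adjacent to every $U_{ij}$, the factor $D$ to every $S_i$ and $T_j$, and the factor $K$ to $B$ and $D$. There are no other edges between factors.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[f/.style={draw,rounded corners,minimum width=1cm,minimum height=0.7cm}]
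\node[f] (S) at (-2,0) {$S_i$};
\node[f,fill=blue!8] (U) at (0,0) {$U_{ij}$};
\node[f] (T) at (2,0) {$T_j$};
\node[f,dashed] (B) at (0,1.4) {$B$};
\node[f,dashed] (D) at (0,-1.4) {$D$};
\node[f,dashed] (K) at (5,0) {$K$};
\draw[very thick] (S) -- (U);
\draw[very thick] (U) -- (T);
\draw[dashed] (B) -- (U);
\draw[dashed] (D) -- (S);
\draw[dashed] (D) -- (T);
\draw[dashed] (K) -- (B);
\draw[dashed] (K) -- (D);
\end{tikzpicture}
\caption{The factors of $H$ for one pair $(i,j)$. Lines join adjacent factors. The dashed part is shared by all pairs, and is present only when $0<\alpha<1$.}
\label{fig:H}
\end{figure}

For a set $Y\subseteq Z$, let $\opt(Y)$ be the minimum size of a solution $X$ with $X\cap Z=Y$, and let
\[
y_{ij}=|Y\cap(S_i\cup T_j)|,\qquad z_{ij}=\min\left\{m,\left\lfloor \frac{y_{ij}}{2k}\right\rfloor\right\}.
\]
Thus $2kz_{ij}\leq y_{ij}$, and $y_{ij}<2k(z_{ij}+1)$ unless $z_{ij}=m$. The three cases of the theorem differ only in the proof of the following lemma, which is given in Section~\ref{sec:factors}.

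\begin{lemma}\label{lem:formula}
In each case of Theorem~\ref{thm:main}, one can compute in polynomial time a graph $H$ of the above form, an integer $p\geq0$ and, in cases 1 and 3, the value of $\beta$, such that for every $Y\subseteq Z$,
\begin{equation}\label{eq:opt}
\opt(Y)=p+|Y|+\sum_{i,j\in[k]}c_{ij}(z_{ij}).
\end{equation}
The factors $U_{ij}$ belong to $\G$ in cases 1 and 3, and to \stars{} in case 2.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $H$ from Lemma~\ref{lem:formula} and put $q=p+k^2(2m-1)$. The parameter of $H$ is at most $k^2+2k+3$. Every vertex of $Z$ lies in exactly $k$ of the sets $S_i\cup T_j$, so $|Y|=\sum_{i,j}y_{ij}/k$. Substituting this and the definition of $c_{ij}$ in~\eqref{eq:opt} gives
\[
\opt(Y)=q+\sum_{i,j\in[k]}\left(\mathbf{1}[z_{ij}\notin A_{ij}]+\frac{y_{ij}-2kz_{ij}}{k}\right).
\]
Each summand is non-negative, and it is zero exactly when $y_{ij}/(2k)\in A_{ij}$. Hence $\opt(Y)\leq q$ if and only if the numbers
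\[
s_i=\frac{|Y\cap S_i|}{2k},\qquad t_j=\frac{|Y\cap T_j|}{2k}
\]
are valid. Any valid numbers arise from some $Y$ in this way, because they are integers smaller than $m$ and $L\geq 2km$. By Lemma~\ref{lem:sums}, $H$ has a solution of size at most $q$ if and only if $G$ has a clique of size $k-1$.
\end{proof}

\section{Constructing the factors}\label{sec:factors}

We now prove Lemma~\ref{lem:formula}, starting with the two cases that need no auxiliary factor. In those cases, once $Y$ is fixed, whether the vertices of $U_{ij}$ are satisfied depends only on the set $X_{ij}=X\cap U_{ij}$. It is therefore enough to find the minimum size of each $X_{ij}$, and to check that the resulting set also satisfies $Z$. All numbers below are polynomial in $n$, so each construction takes polynomial time.

\subsection{The case $\alpha=1$}

Let $U_{ij}\in\G$ be a degree deletion graph with costs $c_{ij}(z)$ and degrees $a_z=2kz+2$. Having built these graphs, put
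\[
L=2km+\sum_{i,j}|U_{ij}|,\qquad \beta=-(2L+2),\qquad p=0.
\]
A vertex outside $X$ is satisfied exactly when at most $2L+2$ of its neighbors are outside $X$. This always holds in $Z$, where the degrees are at most $L$.

Fix $i,j$, and write $y=y_{ij}$ and $z=z_{ij}$. A vertex of $U_{ij}$ has $2L-y$ neighbors in $Z\setminus Y$. So all of $U_{ij}$ is satisfied if and only if $\Delta(U_{ij}-X_{ij})\leq y+2$. Since $a_z\leq y+2$, condition (D1) achieves this with $c_{ij}(z)$ vertices. Fewer vertices do not suffice. This is trivial for $z=m$, and for $z<m$ it follows from (D2) because $a_{z+1}>y+2$. This proves~\eqref{eq:opt}.

\subsection{The case $\alpha=0$}

Put $L=2km$ and $\beta=2L+100$. Let $U_{ij}\in\G$ be a degree retention graph with costs $c_{ij}(z)$ and degrees $a_z=\beta-2kz$, which are all at least $L+100$. Say that it is above $(p_{ij},l_{ij})$, and put $p=\sum_{i,j}p_{ij}$.

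Fix $i,j$, and write $y=y_{ij}$ and $z=z_{ij}$. All of $U_{ij}$ is satisfied if and only if every vertex of $U_{ij}-X_{ij}$ has at least $\beta-y$ neighbors in $X_{ij}$. Since $a_z\geq\beta-y$, condition (R1) achieves this with $p_{ij}+c_{ij}(z)$ vertices. Fewer vertices do not suffice by (R2), because $a_{z+1}<\beta-y$ if $z<m$, and $l_{ij}<100\leq\beta-y$ if $z=m$.

Finally, the set given by (R1) has at least $a_z\geq\beta/2$ vertices. Each vertex of $Z$ is adjacent to $k\geq2$ of these sets, and so it is satisfied. This proves~\eqref{eq:opt}.

\subsection{The case $0<\alpha<1$}

Fix an integer $\gamma\geq\max\{1/\alpha,\,1/(1-\alpha)\}$.

\begin{observation}\label{obs:safe}
A vertex with at least $\gamma(d+|\beta|)$ neighbors in $X$ and at most $d$ neighbors outside $X$ is satisfied.
\end{observation}

\begin{proof}
If it has $b$ neighbors in $X$, then $b-\alpha(b+d)\geq(d+|\beta|)-\alpha d\geq\beta$.
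\end{proof}

Put $L=2km$ and $|B|=\gamma(2L+1+|\beta|)$. Consider a star with $a$ leaves that is a component of $U_{ij}$. If $X$ contains $B$ and no vertex of this star, then the center is satisfied exactly when
\[
y_{ij}\geq\rho(a),\qquad\text{where }\rho(a)=\alpha(a+2L+|B|)+\beta-|B|.
\]
The function $\rho$ is affine with slope $\alpha\in(0,1)$, and $\rho(1)\leq0$ by the choice of $|B|$. Hence, for each $z\in[m]$, there is a positive integer $a_z=O(L)$ with $2kz-1<\rho(a_z)\leq 2kz$.\footnote{Any integer at distance less than $1/(2\alpha)$ from the root of $\rho(a)=2kz-\frac12$ will do. As $1/(2\alpha)$ is a constant larger than $\frac12$, such an integer can be found from $O(\log n)$ bits of $\alpha$. The rest of the construction uses only $\gamma$ and $\beta$.}
We say that a star with $a_z$ leaves has \emph{type} $z$. For such a star, the above condition reads $y_{ij}\geq2kz$, that is, $z\leq z_{ij}$.

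Let $U_{ij}$ consist of $c_{ij}(z-1)-c_{ij}(z)$ disjoint stars of type $z$, for each $z\in[m]$. By telescoping, exactly $c_{ij}(z_{ij})$ of its stars have type larger than $z_{ij}$. To finish the construction, put
\[
|D|=\gamma\Big(\sum_{i,j}|U_{ij}|+|\beta|\Big),\qquad |K|=\gamma(w+|\beta|),\qquad p=|B|+|D|,
\]
where $w$ is the number of vertices of $H$ outside $K$.

Given $Y$, let $X_0$ consist of $Y$, $B$, $D$ and, in each $U_{ij}$, the centers of the stars of type larger than $z_{ij}$. Its size is the right-hand side of~\eqref{eq:opt}. The other centers are satisfied because their types are at most $z_{ij}$. Observation~\ref{obs:safe} covers the remaining vertices: the leaves, using $B$ and $d=2L+1$; the vertices of $Z$, using $D$ and $d=\sum_{i,j}|U_{ij}|$; and the vertices of $K$, using $B$ and $d=0$. Thus $X_0$ is a solution.

Now let $X$ be any solution with $X\cap Z=Y$. If $X$ misses a vertex of $B\cup D$, then that vertex shows that $|X|\geq\alpha|K|+\beta\geq w\geq|X_0|$. Otherwise $X$ contains $B\cup D$. It must then meet every star of $U_{ij}$ of type larger than $z_{ij}$, or the center of that star would not be satisfied. Again $|X|\geq|X_0|$. This proves~\eqref{eq:opt} and completes the proof of Lemma~\ref{lem:formula}.\qed

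\section{Conclusions}

The proof uses only tables whose degrees form an arithmetic progression and whose consecutive costs differ by $1$, $2$ or $3$. Cases 1 and 3 of Theorem~\ref{thm:main} therefore hold for every class that realizes these special tables. We end with two questions.
\begin{itemize}
\item Is there a natural hereditary class that realizes these tables but not arbitrary ones?
\item Are $k$-\textsc{Domination} and $\alpha$-\textsc{Domination} fixed-parameter tractable in the number of modules when every module is a disjoint union of cliques? This was asked in~\cite{LL}, and our reduction does not address it.
\end{itemize}

\begin{thebibliography}{9}

\bibitem{BBNU}
N.~Betzler, R.~Bredereck, R.~Niedermeier, and J.~Uhlmann.
On bounded-degree vertex deletion parameterized by treewidth.
\emph{Discrete Applied Mathematics}, 160:53--60, 2012.

\bibitem{DF}
R.~G. Downey and M.~R. Fellows.
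Fixed-parameter tractability and completeness II: On completeness for W[1].
\emph{Theoretical Computer Science}, 141:109--131, 1995.

\bibitem{DKT}
P.~Dvo\v{r}\'ak, D.~Knop, and T.~Toufar.
Target set selection in dense graph classes.
arXiv:1610.07530.

\bibitem{EMM}
J.~Enright, K.~Meeks, and E.~Moss.
The parameterised complexity of generalised temporal domination on temporal graphs with modular structure.
arXiv:2609.26366, 2026.

\bibitem{GLO}
J.~Gajarsk\'y, M.~Lampis, and S.~Ordyniak.
Parameterized algorithms for modular-width.
In \emph{IPEC 2013}, pages 163--176, 2013.

\bibitem{GKO}
R.~Ganian, F.~Klute, and S.~Ordyniak.
On structural parameterizations of the bounded-degree vertex deletion problem.
\emph{Algorithmica}, 83:297--336, 2021.

\bibitem{KKMT}
D.~Knop, M.~Kouteck\'y, T.~Masa\v{r}\'ik, and T.~Toufar.
Simplified algorithmic metatheorems beyond MSO: Treewidth and neighborhood diversity.
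\emph{Logical Methods in Computer Science}, 15(4):12, 2019.

\bibitem{LL}
M.~Lafond and W.~Luo.
Parameterized complexity of domination problems using restricted modular partitions.
In \emph{MFCS 2023}, LIPIcs 272, pages 61:1--61:14, 2023.
Theorem numbers refer to the full version, arXiv:2307.02021.

\bibitem{Lampis}
M.~Lampis.
Algorithmic meta-theorems for restrictions of treewidth.
\emph{Algorithmica}, 64:19--37, 2012.

\end{thebibliography}

\end{document}
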